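# Every Symmetric Topology Occurs in the Noise-driven Lorenz Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Lorenz random attractor (LORA) suggest that its holes appear and disappear over time. We prove that such changes occur and determine which shapes are possible, at the standard parameter values. For every noise intensity, the single scalar noise can carry any smooth initial distribution arbitrarily close to any distribution that has the model's symmetry and lies in an explicit cone. Hence, after a long enough spin-up, the densely populated region runs through any prescribed sequence of symmetric topological types, at any prescribed time lags, with positive frequency. The same holds for LORA's nontrivial sample measure, which is unique, unless that measure consists of just two points. For all noise intensities below 4.86, the global attractor itself, seen at any fixed resolution, is contractible at some times and has arbitrarily many holes and cavities at others.

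> Charó, Chekroun, Sciamarella and Ghil counted three, ten and four holes in three nearby snapshots of LORA, and called such changes topological tipping points. They left open the catalogue of possible changes. One might expect a short catalogue, because the noise only dilates phase space about the origin. We show that symmetry is the only restriction. Knots, cavities and any number of holes all occur, and any shape can follow any other within an arbitrarily short time.

## I. INTRODUCTION AND MOTIVATION

The Lorenz attractor [1] is organized by a branched surface with two holes, and this surface restricts the knots that its periodic orbits can form [2]. Other systems have no such restriction. Some branched surfaces carry every knot [3], and the zero sets of random waves take every possible topological type [4]. We show that noise gives the Lorenz model a universality of this kind.

### A. Topological Tipping

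Chekroun, Simonnet and Ghil [5] introduced LORA and computed its time-dependent measure. Charó et al. [6] smoothed this measure, discarded the sparse regions, and computed the homology of the remainder by Branched Manifold Analysis through Homologies (BraMAH). At noise intensity 0.3 they found $H_1\cong\mathbb Z^3,\mathbb Z^{10},\mathbb Z^4$ at three times spaced 0.09 apart, with no cavities or twisted bands.

The random templex [7] later followed individual holes as they are born, split, merge and die. A recent functorial theory of the templex [8] leaves the noise-driven case aside. The evidence in [6,7] is numerical, and we know of no published theorem on which topologies LORA takes.

### B. Steering Ensembles

We treat the noise as a control, in the manner of Stroock and Varadhan [9]. Here one scalar function must steer a whole continuum of trajectories.

Agrachev, Baryshnikov and Sarychev [10] used recurrence to steer finitely many rigid bodies with one scalar control. They also explained why such results do not extend to a continuum by discretization: one loses track of the points between the nodes. Continuum theorems exist for control-linear systems [10,11] and for certain Hamiltonian systems [12], but the Lorenz model belongs to neither class.

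We overcome this difficulty by first gathering the continuum into many equal clumps, using a periodic attractor of an interval map. The map arises from a kick followed by a long relaxation, a device familiar from the work of Wang and Young [13]. The final passage from one stable example to a positive frequency follows the pattern used for random waves [4].

Section II gives the setting, Sect. III states the results, and the appendices prove them. We obtain:

- **(a)** a complete catalogue of the shapes of sieved snapshots, and of the transitions between them (Theorem 3);
- **(b)** topological tipping of the global attractor, with unbounded Betti numbers, on a noise range that includes the value used in [6] (Theorem 4); and
- **(c)** uniqueness of LORA's sample measure and, unless it reduces to two points, the exact support of its law (Theorem 2).

## II. SNAPSHOTS AND CONTROLS

### A. Background on LORA

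With $p=(x,y,z)$, the model is the Itô equation

$$dp=(Ap+B(p))\,dt+\sigma p\,dW_t,\tag{1}$$

$$Ap=(s(y-x),\,rx-y,\,-bz),\qquad B(p)=(0,-xz,xy).$$

Throughout, $s=10$, $r=28$, $b=8/3$ and $\sigma>0$.

The flow $\varphi(t,t')$ consists of diffeomorphisms. They preserve the $z$-axis $Z$ and commute with the half-turn $J(x,y,z)=(-x,-y,z)$. We call $J$-invariant objects *symmetric*, and we call $Jp$ the *twin* of $p$. A probability measure is *diffuse* if it has no atoms and gives no mass to $Z$. The bounded-Lipschitz distance, which metrizes weak convergence, is denoted by $d$.

We consider three objects.

1. The *ensemble* $\varphi(t,t-T)_*\nu$, with initial distribution $\nu$ and spin-up time $T$, is what a simulation computes.
2. A stationary law $\pi_1$ of (1) has *sample measures* $\mu_t=\lim_{T\to\infty}\varphi(t,t-T)_*\pi_1$. This limit exists almost surely, depends only on the noise before time $t$, has mean $\pi_1$, and is transported by the flow [14]. We discard the equilibrium at the origin by requiring $\pi_1(\{0\})=0$.
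3. The *global attractor* $\mathcal A(t)$ is the compact invariant random set that attracts all bounded sets in the pullback sense [15].

The exact topology of $\mathcal A(t)$ and of $\operatorname{supp}\mu_t$ never changes, since both sets move by diffeomorphisms. Tipping therefore refers to a finite resolution $h>0$, which we fix arbitrarily.

Let $\chi\ge0$ be a smooth radial kernel of integral one, positive exactly on $\{|p|<h\}$. The *sieved snapshot* of a measure $\mu$ is

$$S_\alpha(\mu)=\{p:\ (\chi*\mu)(p)\ge\alpha\max(\chi*\mu)\},\qquad 0<\alpha<1.$$

Up to the normalization of the threshold, this is the continuum form of the sieve in [6].

We say that a property holds *frequently* if, almost surely, it holds on a set of times with a positive, nonrandom asymptotic density. The Wiener shift is ergodic. By Birkhoff's theorem, it therefore suffices to find an event of positive probability on which the property holds at one fixed time.

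### B. The Noise as a Control

Put $w(t)=\sigma W_t-\sigma^2t/2$ and $p=e^wV$. Then (1) becomes

$$\dot V=AV+e^{w(t)}B(V).\tag{2}$$

Let $R_\theta$ be the rotation by $\theta$ about the $x$-axis. The flow of $B$ is the *twist* $K_vp=R_{vx}p$.

A *word* is a finite composition of dilations $p\mapsto cp$ ($c>0$), twists $K_v$ ($v\ge0$), and at least one linear flow $e^{tA}$ ($t>0$). Its *duration* is the sum of the times $t$. Words are diffeomorphisms that preserve $Z$ and commute with $J$.

**Lemma 1.** *For every $\sigma>0$, each word of duration $T$ lies in the support of the law of $\varphi(T,0)$, in the topology of locally uniform convergence.*

*Proof.* Since $K_v(cp)=cK_{cv}p$, the word can be written $cK_{v_k}e^{t_kA}\cdots e^{t_1A}K_{v_0}$. Choose continuous paths with $w(0)=0$ and $w(T)=\log c$ as follows. On shrinking intervals at the times $0,t_1,t_1+t_2,\dots,T$, the integrals of $e^w$ tend to $v_0,\dots,v_k$. The integral over the remaining times tends to zero.

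Because $V\cdot B(V)=0$, we have $|V|\le e^{\|A\|T}|V(0)|$ for every $w$. By Gronwall's inequality, $AV$ is negligible on the short intervals and $e^wB(V)$ is negligible elsewhere. The solution maps thus converge to the word. They also depend continuously on $w$, and Wiener measure charges every uniform neighborhood of a continuous path starting at zero. ∎

The unstable eigenvalue of $A$ is $\lambda=(\sqrt{1201}-11)/2$, and it satisfies $(s+\lambda)(1+\lambda)=rs$. Set

$$\kappa=\frac{s}{s+\lambda}\approx0.458,\qquad \gamma=\frac{1+\lambda}{s+\lambda}\approx0.588,$$

$$\mathcal C=\{p:\ |x|\le\kappa\sqrt{y^2+z^2}\}.$$

The unstable eigenvector is $e_+=(1,1/\kappa,0)$. As $t\to\infty$, the words $e^{t(A-\lambda)}$ converge to the projection

$$\Pi p=\xi(p)e_+,\qquad \xi(p)=\frac{\gamma x+\kappa y}{1+\gamma}.$$

A twist followed by this projection acts on the unstable line by

$$\Pi K_v(ae_+)=\frac{a(\gamma+\cos va)}{1+\gamma}\,e_+.\tag{3}$$

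## III. RESULTS

### A. Methodological Results

Call $P=(p_1,\dots,p_n)$ *admissible* if no $p_i$ lies on $Z$ and no two of the points are equal or twins. Write

$$\langle P\rangle=\frac1{2n}\sum_i(\delta_{p_i}+\delta_{Jp_i}).$$

Words act on $P$ componentwise. Let $\mathcal R_T(P)$ be the closure of the set of its images under words of duration $T$.

**Proposition 1** (Appendix A). *The cone $\mathcal C$ is forward invariant under (1) and under all words. Let $P$ be admissible and let $P'\in(\operatorname{int}\mathcal C)^n$.*

*(i) We have $P'\in\mathcal R_T(P)$ for all sufficiently large $T$.*

*(ii) For each $\tau>0$ there is a ball $U\subset\operatorname{int}\mathcal C$ about $e_z=(0,0,1)$, independent of $n$, such that every $T\ge\tau$ works when $P,P'\in U^n$.*

**Proposition 2** (Appendix B). *For every $n\ge2$ there is an admissible configuration $P_n$ of $n$ points on $\mathbb Re_+$ such that words carry every diffuse measure arbitrarily close to $\langle P_n\rangle$.*

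Together, these propositions steer entire distributions.

**Theorem 1.** *Let $\nu$ be diffuse, let $m$ be a symmetric probability measure on $\mathcal C$, and let $\varepsilon>0$. There is $T_0$ such that, for all $T\ge T_0$ and all $\sigma>0$,*

$$\mathbb P\big(d(\varphi(T,0)_*\nu,\,m)<\varepsilon\big)>0.$$

*Proof.* Choose $n\ge2$ and $P'\in(\operatorname{int}\mathcal C)^n$ with $d(\langle P'\rangle,m)<\varepsilon$. By Proposition 1 and continuity, some word $\Psi_2$ carries a neighborhood of $\langle P_n\rangle$ into the open $\varepsilon$-ball about $m$.

The maps $e^{t(A-\lambda)}$, $t\ge0$, fix $P_n$ and are uniformly Lipschitz. Proposition 2 therefore gives a word $\Psi_1$ such that $\Psi_2e^{t(A-\lambda)}\Psi_1$ carries $\nu$ into that ball for every $t\ge0$. Apply Lemma 1. ∎

The same words work for all initial measures near $\nu$, so large finite samples from $\nu$ are covered too. The next theorem treats infinite spin-up.

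**Theorem 2** (Appendix C). *For each $\sigma>0$ there is at most one stationary law $\pi_1$ with $\pi_1(\{0\})=0$. If it exists, it is symmetric and has support $\mathcal C$, and exactly one of the following holds.*

*(i) Almost surely, $\mu_t$ consists of one point and its twin.*

*(ii) Almost surely, $\mu_t$ is diffuse. The support of its law is then the set of **all** symmetric probability measures on $\mathcal C$.*

The general alternative between finitely supported and atomless sample measures is due to Le Jan [16]. Theorem 2 identifies both cases for LORA. It also answers, for the sample measures of stationary laws, the uniqueness question in Appendix C of [6]. The description of LORA in [5,6], as a Sinai–Ruelle–Bowen measure with a positive Lyapunov exponent, places it in case (ii).

### B. Topological Results

A *body* is a nonempty, compact, smooth three-dimensional submanifold of $\mathbb R^3$ with boundary. It need not be connected.

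**Theorem 3** (Appendix D). *Fix $\sigma>0$, symmetric bodies $M_1,\dots,M_k$, lags $0=\tau_1<\dots<\tau_k$, and $0<\delta<1/2$. Consider the property*

$$S_\alpha(\nu_j)\text{ is ambient isotopic to }M_j\text{ for every }j\text{ and every }\alpha\in[\delta,1-\delta].\tag{4}$$

*(i) For every diffuse $\nu$ and every sufficiently large $T$, the measures $\nu_j=\varphi(t+\tau_j,t-T)_*\nu$ satisfy (4) frequently in $t$.*

*(ii) In case (ii) of Theorem 2, the measures $\nu_j=\mu_{t+\tau_j}$ satisfy (4) frequently in $t$.*

This catalogue is complete for $\mu_t$. Indeed, $S_\alpha(\mu_t)$ is always symmetric, and by Sard's theorem it is a body for almost every $\alpha$. The hypothesis in (ii) is also necessary, since two smoothed points cannot produce every shape.

All Betti numbers $\beta_0\ge1$ and $\beta_1,\beta_2\ge0$ occur. To see this, start with a ball centered on $Z$. Drill $\beta_1$ disjoint horizontal tunnels through the axis, remove $\beta_2$ small balls centered on it, and add $\beta_0-1$ separate balls along it. Smooth the corners symmetrically. Every knot occurs as well, as a knotted tube together with its twin.

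The sequence $\beta_1=3,10,4$ at lags $0,0.09,0.18$, observed once in [6], is thus a special case. It recurs with positive frequency, as does every other finite sequence at any lags. The topology also persists over an arbitrarily large fraction of the threshold range. Twisted bands occur too: Theorems 1 and 2(ii) apply to the normalized area measure of a Möbius band and its twin.

The last result needs no hypothesis on the sample measure. Let $\mathcal A^h(t)$ be the closed $h$-neighborhood of $\mathcal A(t)$, with Betti numbers taken in Čech cohomology.

**Theorem 4** (Appendix E). *Let $0<\sigma<\sqrt{2\lambda}\approx4.864$. Then $\mathcal A^h(t)$ is frequently contractible. For every $n$, it frequently has $\beta_1\ge n$ and $\beta_2\ge n$.*

In particular, at $\sigma=0.3$ and at every resolution, the global attractor almost surely changes its topology infinitely often.

## IV. CONCLUDING REMARKS

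No finite list of branched manifolds can describe all the snapshots of the noise-driven Lorenz model. The repertoire of shapes in Theorem 3(i) is also the same for every $\sigma>0$. The noise intensity can affect how often a shape appears, but not whether it appears.

Three limitations remain. First, we have not proved that case (ii) of Theorem 2 holds at $\sigma=0.3$; the support for that is the numerical work in [5,6]. Theorems 1, 3(i) and 4 do not depend on it. Second, we give no lower bounds on the frequencies and no upper bounds on the spin-up times. Our constructions use large noise excursions, so most of these shapes may be too rare to see in a simulation. Third, the theorems concern the sets themselves, and we have not analyzed how BraMAH approximates them by cell complexes.

## DATA AVAILABILITY

No data or simulations were used.

## Appendix A: FINITE ENSEMBLES

**The cone.** Put $\rho=\sqrt{y^2+z^2}$, $q=x/\rho$ and $u=y/\rho$. Under the linear flow,

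$$\begin{aligned}\dot q&=G(q,u):=(s-rq^2)u-q\,[s-b+(b-1)u^2],\\ \tfrac{d}{dt}\log\rho&=rqu-b+(b-1)u^2.\end{aligned}\tag{A1}$$

Twists and dilations do not change $q$, so the first equation also holds along solutions of (1).

The number $\kappa$ is the positive root of $G(q,1)=s-(s-1)q-rq^2$. Moreover,

$$\partial_uG(\kappa,u)=\kappa\,[s-1-2(b-1)u]>0\qquad(|u|\le1).$$

Hence $G(\kappa,u)\le0$. Since $G(-q,-u)=-G(q,u)$, the cone $|q|\le\kappa$ is forward invariant.

**Lemma 2.** *Let $\ell=\ell_1x+\ell_2y$ with $\ell_1,\ell_2>0$, and let $p\ne p'$ lie off $Z$. Then $\ell(K_ve^{tA}p)\ne\ell(K_ve^{tA}p')$ for almost every $(t,v)$.*

*Proof.* The difference is analytic, so it suffices to show that it is not identically zero. A linear trajectory with $x\equiv0$ lies on $Z$. We can thus fix $t$ so that both points have $x\neq0$. For a point with $x\ne0$, the function

$$v\mapsto\ell_1x+\ell_2(y\cos vx-z\sin vx)$$

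determines $x$ through its mean, and then determines $y$ and $z$. ∎

**Lemma 3.** *Let $P$ be admissible. For any angles $\theta_i$ and any $\varepsilon>0$, some word $\Psi$ of duration less than $\varepsilon$ satisfies $|\Psi p_i-R_{\theta_i}p_i|<\varepsilon$ for all $i$.*

*Proof.* For $t'>0$, the forms $x\circ e^{t'A}$ and $y\circ e^{t'A}$ have positive coefficients in $x$ and $y$. Apply Lemma 2 to these forms and to all pairs among the $2n$ points $p_i,Jp_i$. We obtain a word $e^{t'A}K_ve^{tA}$, with arbitrarily small parameters, whose images $p_i'$ have distinct nonzero $|x_i'|$ and nonzero $y_i'$.

The analytic functions $(t,v)\mapsto x(e^{tA}K_vp_i')$ are then linearly independent. Indeed, for $t>0$, the $i$th function and no other oscillates in $v$ with frequency $|x_i'|$. Their values are therefore rationally independent for almost every small $(t,v)$. By Kronecker's theorem, one further twist rotates the resulting points by angles arbitrarily close to the $\theta_i$. ∎

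**Decoupling.** Apply Lemma 3 before and after a linear flow of length $t-2\varepsilon$, and fill the remaining time with linear flow. Letting $\varepsilon\to0$ gives

$$(R_{\theta_i'}e^{tA}R_{\theta_i}p_i)_i\in\mathcal R_t(P)$$

for arbitrary angles. This operation can be iterated, because it is continuous in $P$ and admissible configurations are dense in each $\mathcal R_t(P)$.

Let $D_T(p)$ be the closure of the set of points obtained from $p$ by alternating arbitrary rotations $R_\theta$ with linear flows of total duration $T$. Taking a common refinement of the switching times, we get

$$D_T(p_1)\times\dots\times D_T(p_n)\subset\mathcal R_T(P).\tag{A2}$$

**Proof of Proposition 1.** Resetting the angle after ever shorter time steps realizes (A1) with any piecewise constant control $u(t)\in[-1,1]$. The final angle is free.

Take $p\notin Z$ and a target $p'\in\operatorname{int}\mathcal C$. If $\rho=0$ at $p$, first run the linear flow briefly. Then proceed in three stages.

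1. Bring $q$ to zero. The appropriate choice of $u=\pm1$ gives $\frac d{dt}|q|=-|s-rq^2|-(s-1)|q|$, which is bounded away from zero.
2. Hold $q=0$ by switching rapidly between $\pm u_0$. In the limit, $\frac d{dt}\log\rho=-b+(b-1)u_0^2$, which can be any number in $[-b,-1]$.
3. Move to the target value $q'$ with $u=\operatorname{sign}q'$. This takes finite time, since $G(q,1)>0$ on $[0,\kappa)$.

Suppose that stages 1 and 3 together take time $t_*$ and change $\log\rho$ by $\Delta$. By choosing the rate in stage 2, we obtain $e^{-(b+1)T/2}p'\in D_T(p)$ whenever

$$\Big|\log\frac{\rho'}{\rho}-\Delta-\frac{b+1}2t_*\Big|\le\frac{b-1}2(T-t_*).$$

This holds for all large $T$. Now (A2) and one common dilation give (i). As $p,p'\to e_z$, the quantities $t_*$, $\Delta$ and $\log(\rho'/\rho)$ all tend to zero, which gives (ii). ∎

## Appendix B: FROM A CONTINUUM TO EQUAL CLUMPS

Let $\mathcal O$ be the weak closure of the images of the diffuse measure $\nu$ under words. It is invariant under words and under their locally uniform limits. Identify $\mathbb Re_+$ with $\mathbb R$. By (3), the measures of $\mathcal O$ on this line remain in $\mathcal O$ under every map

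$$a\mapsto ca(\gamma+\cos va),\qquad c>0,\ v\ge0.\tag{B1}$$

**Step 1: projection.** Apply Lemma 2 with $\ell=\xi$, and integrate over $\nu\otimes\nu$. By Fubini's theorem, $\eta_0=(\Pi K_ve^{tA})_*\nu\in\mathcal O$ has no atoms for some $t,v>0$.

**Step 2: spreading over many scales.** Let $\eta\in\mathcal O$ be an atomless measure on the line, with Fourier transform $\hat\eta$. Wiener's lemma gives

$$\frac1L\int_0^L|\hat\eta(\omega+jv)|^2\,dv\to0\qquad(L\to\infty)$$

for every rational $\omega$ and every integer $j\ne0$. Hence all these coefficients tend to zero along one sequence $v\to\infty$. Along this sequence, the law of $(a,\,va\bmod2\pi)$ converges to the product of $\eta$ and the uniform law.

By (B1), $\mathcal O$ thus contains the law of $aY$, where $Y=\gamma+\cos\Theta$ and $\Theta$ is uniform and independent of $a$. By iteration it contains the law $\eta_k$ of $aY_1\cdots Y_k$, where $a\sim\eta_0$ and the factors are independent. Each $\eta_k$ with $k\ge1$ has a density.

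We claim that, for every fixed multiplier $c\ne0$,

$$\|c_*\eta_k-\eta_k\|_{\rm TV}\to0\qquad(k\to\infty).\tag{B2}$$

Since $\gamma<1$, the density of $Y$ is bounded below near zero. Its law is therefore a mixture in which one component, of positive weight, is the law of $c^IY'$. Here $I$ is uniform on $\{0,1\}$, and $Y'$ is independent of $I$ and uniform on a short interval about zero.

Given that $j$ factors use this component, the product is $c^S$ times an independent variable, with $S$ binomial $(j,1/2)$. The total variation distance between the laws of $S$ and $S+1$ is $O(j^{-1/2})$. Since $j\to\infty$ in probability, (B2) follows.

**Step 3: an attracting cycle of period $n$.** Let $g(a)=a(\gamma+\cos a)$ and $a_0=\arccos(-\gamma)$. Then $g(0)=g(a_0)=0$, and on $(0,a_0)$,

$$(\log g)''=-\frac1{a^2}-\frac{1+\gamma\cos a}{(\gamma+\cos a)^2}<0,$$

$$g''^2-g'g'''=3(1+\gamma\cos a)+a^2-\gamma a\sin a+\sin^2a>0.$$

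So $g$ has a single critical point $a_*$ in $[0,a_0]$, which is nondegenerate, and has negative Schwarzian derivative elsewhere on the interval.

Put $c_-=a_*/g(a_*)$ and $c_+=a_0/g(a_*)$. For $c\in[c_-,c_+]$, the map $cg$ preserves $[0,a_0]$. Define $H_n(c)=(cg)^{\circ n}(a_*)-a_*$. Then $H_n(c_-)=0$ for all $n$, and $H_n(c_+)<0$ for $n\ge2$.

Let $c_n$ be the largest zero of $H_n$ in $[c_-,c_+]$. We have $c_1=c_-$, and $c_2>c_1$ because $H_2'(c_-)=g(a_*)>0$. If $c_n>c_1$, then $H_{n+1}(c_n)=H_1(c_n)>0$, so $c_{n+1}>c_n$. The sequence is thus strictly increasing, and $a_*$ has exact period $n$ under $f=c_ng$. Also $f'(0)>c_n/c_->1$.

We use the following classical consequence of the theorems of Singer, Guckenheimer and Misiurewicz [17, Chs. II–III]. Let a $C^3$ unimodal interval map have a nondegenerate critical point and negative Schwarzian derivative, and let it send both endpoints to a repelling fixed endpoint. If the critical point is periodic, its cycle attracts Lebesgue-almost every point.

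Up to a null set, $[0,a_0]$ is therefore partitioned into the sets

$$E_j=\{a\in[0,a_0]:\ f^{nl}(a)\to f^j(a_*)\text{ as }l\to\infty\},\qquad j\in\mathbb Z/n.$$

Since $f$ is odd, $f^{-1}(E_{j+1})\cap[-a_0,a_0]=E_j$.

**Step 4: equal masses.** Fix $\delta'>0$. Take $k$ so large that the distance in (B2) is less than $\delta'$ for both $c=-1$ and $c=f'(0)$. Let $\eta\in\mathcal O$ be the image of $\eta_k$ under $a\mapsto\epsilon a$.

As $\epsilon\to0$, the maps $a\mapsto\epsilon^{-1}f(\epsilon a)$ converge locally in $C^1$ to multiplication by $f'(0)$. Because $\eta_k$ has a density, its images under these maps converge in total variation. For small $\epsilon$, the measure $\eta$ is thus within $\delta'$ of both $f_*\eta$ and $(-1)_*\eta$ in total variation. It also has mass less than $\delta'$ outside $[-a_0,a_0]$.

It follows that $|\eta(E_{j+1})-\eta(E_j)|\le2\delta'$ and $|\eta(-E_j)-\eta(E_j)|\le\delta'$. Each of the $2n$ sets $\pm E_j$ therefore has mass $1/(2n)+O(n\delta')$.

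The limit of $(f^{nl})_*\eta$ as $l\to\infty$ belongs to $\mathcal O$ and places these masses at the points $\pm f^j(a_*)$. Letting $\delta'\to0$ proves Proposition 2, with $P_n=(f^j(a_*)e_+)_{j=1}^n$. ∎

## Appendix C: SAMPLE MEASURES

Let $\mathcal M_n$ be the open set of admissible $n$-tuples. Both this set and its complement are invariant under the flow. On $Z$, solutions tend to zero almost surely. A stationary law with no mass at the origin is thus carried by $\mathcal M_1$.

**Smooth transition densities.** Let $E(p)=p$. The Stratonovich drift of (1) is $F=A+B-\sigma^2E/2$. Let $\mathfrak g_0$ be the ideal generated by $E$ in the Lie algebra generated by $E$ and $F$. It contains $[E,F]=B$, so it is closed under brackets with $A$.

Use eigencoordinates $(u_+,u_-,z)$ of $A$. The fields

$$zu_\pm\partial_{u_\mp},\qquad u_\pm^2\partial_z$$

occur in $B$ with nonzero coefficients, because both eigenvectors in the $(x,y)$-plane have nonzero $x$- and $y$-components. Their eigenvalues under $\operatorname{ad}A$ are $-8/3\pm\sqrt{1201}$ and $-25/3\pm\sqrt{1201}$. The remaining terms of $B$ have eigenvalues $-8/3$ and $-25/3$. These six numbers are distinct, so $\mathfrak g_0$ contains the four displayed fields. It also contains

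$$[u_\pm^2\partial_z,\ zu_\pm\partial_{u_\mp}]=u_\pm^3\partial_{u_\mp}.$$

We now have two nonproportional monomial fields in each coordinate direction. At a pair of points, their determinant is, up to sign, a product of three nonzero polynomials. Hence $\mathfrak g_0$ spans $\mathbb R^6$ on an open dense set of pairs.

The rank of $\mathfrak g_0$ is constant along the flows of $E$, $A$ and $B$, since these fields normalize $\mathfrak g_0$ and all the fields are analytic. By Proposition 1, a word carries any admissible pair into the open set just found. The parabolic Hörmander condition therefore holds on all of $\mathcal M_2$, and by projection on $\mathcal M_1$.

A nonexplosive diffusion satisfying this condition has smooth transition densities and is strong Feller [18].

**Uniqueness.** Let $n\in\{1,2\}$, and let $\pi$ be an ergodic stationary law of the $n$-point motion on $\mathcal M_n$. By Proposition 1 and Lemma 1, its support contains $\mathcal M_n\cap\mathcal C^n$. For bounded continuous $\psi$, set

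$$Q(P)=\mathbb P\Big(\frac1T\int_0^T\psi(\varphi(t,0)P)\,dt\to\int\psi\,d\pi\Big).$$

This function is fixed by the Markov semigroup, so it is continuous by the strong Feller property. By Birkhoff's theorem it equals one $\pi$-almost everywhere. Consequently,

$$Q=1\quad\text{on }\mathcal M_n\cap\mathcal C^n.\tag{C1}$$

This determines $\pi$. By ergodic decomposition, $\mathcal M_n$ carries at most one stationary law.

In particular, $\pi_1$ is unique, symmetric and absolutely continuous. Its restriction to the forward invariant set $\mathcal C$ is nonzero and stationary. Thus $\pi_1(\mathcal C)=1$ and $\operatorname{supp}\pi_1=\mathcal C$. The measures $\mu_t$ are therefore symmetric and carried by $\mathcal C$.

**The alternative.** The law $\pi_2=\mathbb E[\mu_0\otimes\mu_0]$ is stationary for the two-point motion. It is also the limiting law of that motion started from $\pi_1\otimes\pi_1$.

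If $\pi_2(\mathcal M_2)=0$, then two independent draws from $\mu_0$ are almost surely equal or twins. This is case (i).

Otherwise, the normalized restriction $\pi$ of $\pi_2$ to $\mathcal M_2$ is the unique stationary law there. Since $\pi_1\otimes\pi_1$ is carried by $\mathcal M_2\cap\mathcal C^2$, (C1) shows that its time-averaged evolution converges to $\pi$. Hence $\pi_2=\pi$. In particular, $\pi_2$ gives no mass to the diagonal, so $\mu_0$ is almost surely diffuse.

In this second case, let $\mathcal U$ be an open neighborhood of a symmetric probability measure on $\mathcal C$. The future noise is independent of $\mu_0$. By Theorem 1, almost surely some integer $T$ satisfies $\mathbb P(\mu_T\in\mathcal U\mid\mu_0)>0$. Thus $\mathbb P(\mu_T\in\mathcal U)>0$ for some nonrandom integer $T$, and by stationarity for every $T$. The symmetric probability measures on $\mathcal C$ form a closed set, so they are exactly the support. ∎

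## Appendix D: SIEVED SNAPSHOTS

**Lemma 4.** *Let $M$ be a body and let $0<\delta<1/2$. For every large $L$ there is $\varepsilon>0$ with the following property. If $\mu$ is within $\varepsilon$ of the normalized volume on a translate of $LM$, then $S_\alpha(\mu)$ is ambient isotopic to $M$ for all $\alpha\in[\delta,1-\delta]$.*

*Proof.* The statement is translation invariant. For large $L$, the boundary of $LM$ has a normal collar $|\zeta|\le2h$, where $\zeta$ is the outward signed distance. The function $F=\chi*1_{LM}$ equals one for $\zeta\le-h$ and zero for $\zeta\ge h$.

Within distance $3h$ of any boundary point, $LM$ differs from a half-space by volume $O(1/L)$. Hence $F$ and $\partial_\zeta F$ converge uniformly on the collar to

$$F_0(\zeta)=\int_{\{z\ge\zeta\}}\chi$$

and its derivative. That derivative is negative on $(-h,h)$. Choose $h'\in(0,h)$ with $F_0(h')=1-F_0(-h')<\delta/2$.

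The map $\mu\mapsto\chi*\mu$ is Lipschitz from $d$ to the uniform $C^1$ norm. So, for large $L$ and then small $\varepsilon$, the function $\chi*\mu$ divided by its maximum has three properties:

- it exceeds $1-\delta$ for $\zeta\le-h'$;
- it is less than $\delta$ for $\zeta\ge h'$;
- it has negative $\zeta$-derivative in between.

The boundary of $S_\alpha(\mu)$ is thus a normal graph over $\partial(LM)$. Sliding along the normals gives the isotopy. ∎

**Proof of Theorem 3.** Choose $L$ and $\varepsilon$ in Lemma 4 to work for all the $M_j$. Take $U$ from Proposition 1(ii), with $\tau$ no larger than any gap between the lags. For large $H$, all the symmetric bodies $LM_j+He_z$ lie in $HU\subset\mathcal C$. Let $m_j$ be their normalized volumes.

By sampling, choose admissible configurations $P^{(j)}$ in $HU$, all of the same size, with $d(\langle P^{(j)}\rangle,m_j)<\varepsilon$. Proposition 1(ii), conjugated by a dilation, gives

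$$P^{(j+1)}\in\mathcal R_{\tau_{j+1}-\tau_j}(P^{(j)}).$$

We construct open neighborhoods $\mathcal U_j$ of $\langle P^{(j)}\rangle$ by backward induction. Let $\mathcal U_k$ be the open $\varepsilon$-ball about $m_k$. Given $\mathcal U_{j+1}$, choose a word $\Psi_j$ of duration $\tau_{j+1}-\tau_j$ that carries $\langle P^{(j)}\rangle$ into it, and put

$$\mathcal U_j=\{\mu:\ d(\mu,m_j)<\varepsilon,\ (\Psi_j)_*\mu\in\mathcal U_{j+1}\}.$$

By Theorem 1, the ensemble lies in $\mathcal U_1$ with positive probability after any long enough spin-up. By Lemma 1, it passes from any measure in $\mathcal U_j$ into $\mathcal U_{j+1}$, at the required lag, with positive probability. The noise increments on these time intervals are independent, so

$$\mathbb P\big(d(\nu_j,m_j)<\varepsilon\text{ for all }j\big)>0.$$

Lemma 4 and Birkhoff's theorem give (i).

In case (ii), Theorem 2 gives $\mathbb P(\mu_t\in\mathcal U_1)>0$. The later noise increments are independent of $\mu_t$, so the same argument applies. ∎

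## Appendix E: THE GLOBAL ATTRACTOR

**Existence.** Suppose that a compact random set absorbs all bounded sets in the pullback sense. Then the global attractor exists, is connected, and depends only on the past noise [15]. It is symmetric because the flow commutes with $J$. We verify the hypothesis.

For $k>\sigma^2/2$, define the stationary process

$$\zeta_t=k\int_{-\infty}^te^{-k(t-t')+w(t)-w(t')}\,dt'.$$

It solves $d\zeta=k(1-\zeta)dt+\sigma\zeta\,dW$, so $\mathbb E(1-\zeta)^2=\sigma^2/(2k-\sigma^2)$. It grows subexponentially in $|t|$, because $W_t=o(|t|)$. Fix $k$ so large that $19\,\mathbb E|1-\zeta|<1$.

Put $Y=e^{-w}(p-38\zeta e_z)$, where $38=r+s$. In the derivative of $|Y|^2/2$, the cubic terms cancel and the cross term is $38(1-\zeta)Y_1Y_2$. Thus

$$\tfrac12\tfrac d{dt}|Y|^2\le(19|1-\zeta|-1)|Y|^2+Ce^{-w}(1+\zeta)|Y|.$$

With $\Lambda(t)=-w(t)+\int_t^0(19|1-\zeta_{t'}|-1)\,dt'$, Gronwall's inequality gives

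$$|Y(0)|\le e^{\Lambda(-T)}\big(|p(-T)|+38\zeta_{-T}\big)+C\int_{-\infty}^0e^{\Lambda(t)}(1+\zeta_t)\,dt.$$

By Birkhoff's theorem, $\Lambda(t)/|t|$ has a negative limit as $t\to-\infty$. The integral is therefore finite, and the first term tends to zero uniformly for bounded $p(-T)$. This gives an absorbing ball.

**The attractor is not a point.** If $\sigma^2<2\lambda$, then $e^{w(t)+\lambda t}$ almost surely decays exponentially as $t\to-\infty$. The matrices $e^{t(A-\lambda)}$ are bounded for $t\geq0$. For small $a\ne0$, the contraction principle thus gives a bounded solution $X=ae_++O(a^2)$ of

$$X(t)=ae_++\int_{-\infty}^te^{(t-t')(A-\lambda)}e^{w(t')+\lambda t'}B(X(t'))\,dt',\qquad t\le0.$$

Then $p=e^{w+\lambda t}X$ is a trajectory that tends to zero in the past, so $p(0)\in\mathcal A(0)$. Also $\xi(p(0))\ne0$. By connectedness and symmetry, $\Pi\mathcal A(0)$ is a nondegenerate segment centered at the origin.

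**Attainable sets.** Let $\mathcal S$ be the support of the law of $\mathcal A(0)$ in the Hausdorff metric. The set $\mathcal A(T)=\varphi(T,0)\mathcal A(0)$ has the same law, and $\varphi(T,0)$ is independent of $\mathcal A(0)$. By Lemma 1, the closed set $\mathcal S$ is invariant under words and their limits. It therefore contains $\{0\}$ and every segment $[-L,L]e_+$.

When $\mathcal A(t)$ is within $h$ of $\{0\}$, the set $\mathcal A^h(t)$ is a union of balls that contain the origin. It is then contractible, which proves the first assertion of Theorem 4.

**Holes and cavities.** The curve

$$\Gamma=\{e^{tA}K_1(ae_+):\ |a|\le L\}$$

belongs to $\mathcal S$. Along it,

$$x=C_t\,a(\gamma_t+\cos a),\qquad \rho=|a|\,\rho_t(\cos a),$$

where $C_t>0$, and the function $\rho_t$ is positive by invariance of the cone. By (3), $\gamma_t\to\gamma$ as $t\to\infty$. Fix $t$ with $0<\gamma_t<1$. Let $a_1<\dots<a_{n+1}$ be the first positive zeros of $x$, and take $L=a_{n+1}$. Put $\rho_*=\rho_t(-\gamma_t)$.

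Since $x$ is nonconstant on every subarc, $K_v\Gamma$ converges as $v\to\infty$ to the set $\hat\Gamma$ obtained by revolving $\Gamma$ about the $x$-axis. Hence $\hat\Gamma$ and its dilates lie in $\mathcal S$.

Consider the profile of $\hat\Gamma$ in the $(x,\rho)$ half-plane, which is invariant under $x\mapsto-x$. The arc $a_j\le a\le a_{j+1}$ joins $(0,\rho_*a_j)$ to $(0,\rho_*a_{j+1})$ and otherwise stays on one side of the line $x=0$. With its reflection, it forms a loop in $\rho>0$. This loop winds once about the points of that line strictly between its two endpoints, and does not wind about those beyond them.

The $n$ midpoints therefore lie in distinct bounded components of the complement of the profile, none of which meets $\rho=0$. Revolving the midpoints gives $n$ circles about the $x$-axis. They lie in distinct bounded components of $\mathbb R^3\setminus\hat\Gamma$, and these components miss the axis.

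Dilate $\hat\Gamma$ and the circles until the circles are more than $2h$ from $\hat\Gamma$. Frequently, $\mathcal A(t)$ is within Hausdorff distance $h$ of this dilated set. Then $\mathcal A^h(t)$ contains the set and misses the circles.

The complement of $\mathcal A^h(t)$ thus has at least $n$ bounded components that miss the $x$-axis, each containing a circle that links it. Each such circle has infinite order in the first homology of its component. Alexander duality gives $\beta_2\ge n$ and $\beta_1\ge n$. ∎
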